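\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\amin}{\underline{\alpha}}
\newcommand{\amax}{\overline{\alpha}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Super-Markov chains with stable branching]{Uniqueness and non-uniqueness for super-Markov chains with stable branching and rough rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the martingale problem for multi-type populations with $\alpha$-stable branching, $1<\alpha<2$, state-dependent branching rates, and a drift pointing strictly into the orthant. For finite-variance branching, continuity of the coefficients is known to imply uniqueness. We show that this fails in the stable case. For a $\beta$-H\"older drift and $\gamma$-H\"older rates we prove uniqueness when $\beta>1-\alpha/2$ and $\beta+2\gamma>2-\alpha$. Two counterexamples show that the critical exponent is $1-\alpha/2$ when $\gamma=\beta$, and that uniqueness holds for all H\"older rates if and only if $\beta\geq2-\alpha$. When the types have different stability indices, even a Lipschitz drift may not suffice. Uniqueness follows from weighted resolvent estimates for an approximating particle system, obtained from a maximum principle for second differences. The counterexample with rough rates is based on homogenization at infinitely many scales.
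\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Super-Markov chains with stable branching}

A super-Markov chain describes a large population with finitely many types, whose branching and migration rates may depend on the whole population. For offspring laws of finite variance it is a diffusion on $D:=[0,\infty)^d$ with generator $\sum_i(x_ia_i(x)\partial_i^2+b_i(x)\partial_i)$. Athreya, Barlow, Bass and Perkins \cite{ABBP} proved uniqueness in law for continuous coefficients with $a_i>0$ and a drift that is strictly positive on the boundary. Bass and Perkins \cite{BP} allowed a nonnegative boundary drift, provided that the coefficients are H\"older continuous of some positive order.

We ask what remains of this theory for offspring laws of infinite variance. Fix $\alpha_1,\dots,\alpha_d\in(1,2)$ and put $\amin=\min_i\alpha_i$, $\amax=\max_i\alpha_i$. Let $e_1,\dots,e_d$ be the unit vectors, and let $C_c^\infty(D)$ consist of the restrictions to $D$ of smooth functions with compact support. For such functions set
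\begin{align*}
Lf(x)&=\sum_{i=1}^d\big(b_i(x)\partial_if(x)+x_ia_i(x)\A_if(x)\big),\\
\A_if(x)&=\int_0^\infty\big(f(x+ze_i)-f(x)-z\partial_if(x)\big)\frac{\dd z}{z^{1+\alpha_i}}.
\end{align*}
This is the generator of the system
\[
\dd X^i_t=b_i(X_t)\,\dd t+\big(a_i(X_{t-})X^i_{t-}\big)^{1/\alpha_i}\dd Z^i_t,\qquad i=1,\dots,d,
\]
where the $Z^i$ are independent spectrally positive $\alpha_i$-stable processes.

\begin{defn}
Let $\beta,\gamma\in(0,1]$. The coefficients $(a,b)$ are \emph{$(\beta,\gamma)$-admissible} if

(i) each rate $a_i:D\to(0,\infty)$ is locally $\gamma$-H\"older continuous;

(ii) each $b_i:D\to\mathbb{R}$ is locally $\beta$-H\"older continuous, and $b_i(x)>0$ whenever $x_i=0$;

(iii) $\sum_ib_i(x)\leq C(1+|x|)$ for some constant $C$.
\end{defn}

A \emph{solution} of the martingale problem for $L$ is the law of a c\`adl\`ag $D$-valued process $X$ such that $f(X_t)-\int_0^tLf(X_s)\,\dd s$ is a martingale for all $f\in C_c^\infty(D)$. The problem is \emph{well posed} if it has exactly one solution for each initial law.

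\subsection{Uniqueness in law}

Our first result gives a sufficient condition in terms of the two H\"older exponents.

\begin{thm}\label{thm:uniq}
Let $(a,b)$ be $(\beta,\gamma)$-admissible, and suppose that
\begin{equation}\label{eq:cond}
\beta>1-\frac{\amin}{2}\qquad\text{and}\qquad\frac{\amin}{\amax}\,\beta+2\gamma>2-\amin.
\end{equation}
Then the martingale problem for $L$ is well posed.
\end{thm}

We first explain the exponent $1-\alpha/2$ informally. For constant coefficients, the Riccati equation for the characteristic function shows that a coordinate of size $y$ damps the frequency $1/r$ at a rate of order $yr^{-\alpha}$. A type that is absent at time zero has size of order $t$ at time $t$. It therefore smooths out the scale $r$ in time $r^{\alpha/2}$. During this time, a $\beta$-H\"older drift changes a distance $r$ by at most a multiple of $r^{\beta+\alpha/2}$, which is negligible precisely when $\beta>1-\alpha/2$. The second inequality in \eqref{eq:cond} accounts for the interaction with types that are present from the start and fluctuate much more strongly.

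The existing uniqueness results for branching equations with jumps rest mostly on the Yamada--Watanabe method. See Fu and Li \cite{FL} and Li and Mytnik \cite{LM} for dimension one, and Barczy, Li and Pap \cite{BLP}, Fittipaldi and Palau \cite{FP} and Jiao and Kolliopoulos \cite{JK} for systems. That method requires monotonicity of the jump coefficient, and it does not cover a rate $a_i$ with a general dependence on the other types. Systems with non-degenerate stable noise along the coordinate axes were treated by Bass and Chen \cite{BC} and Chaker \cite{Ch}. Balance conditions between a H\"older drift and several stability indices appear in Kulczycki, Kulik and Ryznar \cite{KKR}. These results do not reach the boundary of $D$, where the noise vanishes and the drift becomes the leading term of $L$. We know of no earlier counterpart of \cite{ABBP} for stable branching.

Our proof does not use the perturbation argument of \cite{ABBP,BP}. It applies the maximum principle to finite differences, an idea due to Brandt \cite{Br}, and it treats one direction at a time, as in the partial Schauder estimates of Dong and Kim \cite{DK}. The smoothing comes from a reflection-type coupling in the spirit of \cite{LR,IL,LW}. The branching property allows us to apply this coupling to second differences up to the boundary.

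\subsection{Failure of uniqueness}

Our second result shows that both kinds of restriction in \eqref{eq:cond} are needed.

\begin{thm}\label{thm:non}
Let $1<\alpha\leq\alpha'<2$ and $\beta,\gamma\in(0,1]$.
\begin{enumerate}
\item[(a)] Let $d=2$, $\alpha_1=\alpha_2=\alpha$ and $\beta<1-\alpha/2$. There are bounded $(\beta,1)$-admissible coefficients with $a_1=a_2=1$ for which the martingale problem has two different solutions starting from $(0,0)$.
\item[(b)] Let $d=3$, $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\alpha,\alpha')$ and $\beta\geq1-\alpha/2$, and suppose that
\begin{equation}\label{eq:noncond}
\frac{\alpha}{\alpha'}\,\beta+2\gamma+\frac{4\beta\gamma}{\alpha'}<2-\alpha.
\end{equation}
There are bounded $(\beta,\gamma)$-admissible coefficients for which the martingale problem has two different solutions starting from $(0,0,1)$.
\end{enumerate}
\end{thm}

In particular, the theorem of \cite{ABBP} is false for stable branching. If all coefficients are $\beta$-H\"older and $\amin=\alpha$, then uniqueness holds for $\beta>1-\alpha/2$, and it can fail for every $\beta<1-\alpha/2$. If, as in \cite{BP}, the rates are only assumed to be H\"older of some positive order, the two theorems give an exact criterion.

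\begin{cor}\label{cor}
Let $1<\alpha\leq\alpha'<2$ and $\beta\in(0,1]$. The martingale problem is well posed for all $d$, all indices $\alpha_i\in[\alpha,\alpha']$, all $\gamma\in(0,1]$ and all $(\beta,\gamma)$-admissible coefficients if and only if
\[
\beta\geq\frac{\alpha'}{\alpha}\,(2-\alpha).
\]
\end{cor}

Indeed, this inequality implies \eqref{eq:cond} for every $\gamma>0$. If it fails, then either Theorem \ref{thm:non}(a) applies, or (b) applies with $\gamma$ small. For $\alpha'=\alpha$ the criterion reads $\beta\geq2-\alpha$. For $\alpha'>\alpha/(2-\alpha)$, for instance for $\alpha=6/5$ and $\alpha'=7/4$, uniqueness can fail with a Lipschitz drift.

Part (a) is a Peano phenomenon. Its proof adapts the argument of Tanaka, Tsuchiya and Watanabe \cite{TTW}; see \cite{MM} for related examples with degenerate noise. Part (b) has a different cause. There the drift of the first two types depends only on the third type. The rate of the third type records the sign of $X^1-X^2$, and averaging turns this small bias into a drift that preserves the sign. Homogenization at infinitely many scales also underlies Nadirashvili's example \cite{Na} for diffusions with measurable coefficients. The closest earlier example for stable branching is due to Berestycki, D\"oring, Mytnik and Zambotti \cite{BDMZ}. It is one-dimensional, and its drift, a large multiple of $x^{2-\alpha}$, vanishes at the boundary.

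Some cases remain open. We do not treat drifts that vanish on the boundary. For a prescribed pair $(\beta,\gamma)$, we do not decide the line $\beta=1-\alpha/2$ outside the range of \eqref{eq:noncond}. Nor do we decide the strip between \eqref{eq:cond} and \eqref{eq:noncond}, which comes from the term $4\beta\gamma/\alpha'$.

\subsection{Organization of the paper}

Section \ref{sec:est} contains the resolvent estimate for a lattice approximation of $L$. Theorem \ref{thm:uniq} is deduced from it in Section \ref{sec:uniq}, and Theorem \ref{thm:non} is proved in Section \ref{sec:non}.

\section{Estimate on the lattice resolvent}\label{sec:est}

\subsection{Main statement}

In this section we assume \eqref{eq:cond} and the following global form of admissibility.
\begin{enumerate}
\item[(G)] The functions $b_i$ are bounded and $\beta$-H\"older on $D$, and $b_i\geq b_0$ on $\{x_i\leq y_0\}$ for some $b_0,y_0\in(0,1]$. The functions $(1+x_i)a_i(x)$ are bounded, bounded away from zero, and $\gamma$-H\"older on $D$.
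\end{enumerate}
Let $0<\eps\leq y_0/2$ and $D_\eps=(\eps\N_0)^d$. The constants $c,C>0$ below never depend on $\eps$. Put
\[
\delta^i_zu(x)=u(x+ze_i)-u(x),\qquad\nabla_i^+u=\eps^{-1}\delta^i_\eps u,\qquad\nabla_i^-u(x)=\nabla_i^+u(x-\eps e_i).
\]
With $q_i(z)=\eps z^{-1-\alpha_i}$ and $b_i^\pm=\max\{\pm b_i,0\}$, define
\[
L_\eps u=\sum_{i=1}^d\big(b_i^+\nabla_i^+u-b_i^-\nabla_i^-u+x_ia_i\A_i^\eps u\big),\qquad
\A_i^\eps u=\sum_{z\in\eps\N}q_i(z)\big(\delta_z^iu-z\nabla_i^-u\big).
\]
The expressions $\nabla_i^-u$ and $\A_i^\eps u$ are only used where $x_i\geq\eps$, since their coefficients vanish at $x_i=0$. For $r\in\eps\N$ we have
\begin{equation}\label{eq:q}
cr^{2-\alpha_i}\leq\sum_{z\leq r}z^2q_i(z)\leq Cr^{2-\alpha_i},\qquad\sum_{z>r}zq_i(z)\leq Cr^{1-\alpha_i}.
\end{equation}
The operator $L_\eps$ generates a Markov chain with bounded jump rates, whose only downward jumps have size $\eps$. It is therefore bounded on the space of functions on $D_\eps$ that vanish at infinity. For $\lambda>0$ and $f\in C_c^\infty(D)$, the equation $\lambda u-L_\eps u=f$ has a unique solution in this space, and $\|u\|_\infty\leq\|f\|_\infty/\lambda$.

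By \eqref{eq:cond} we can fix $\kappa\in(0,1)$ with
\[
\frac{2-\amin-2\gamma}{\amin}<\kappa<\frac{\beta}{\amax}.
\]
Next we fix $0<\eta<\min\{\gamma,\beta-\kappa,2-\amax\}$ so small that, for each $i$, both pairs
\begin{equation}\label{eq:pairs}
(p,m)=(1+\eta,\kappa)\qquad\text{and}\qquad(p,m)=(\alpha_i+\eta,1-\eta)
\end{equation}
satisfy
\begin{equation}\label{eq:exp}
p-\alpha_i\frac{1+m}{2}<\gamma,\qquad p-\alpha_i\min\Big\{1-\kappa,\frac{1-\kappa+m}{2}\Big\}<\beta.
\end{equation}
This is possible because the inequalities hold at $\eta=0$. There the left-hand sides are $1-\alpha_i(1+\kappa)/2$ and $\max\{1-\alpha_i+\alpha_i\kappa,1-\alpha_i/2\}$ for the first pair, and $0$ and $\alpha_i\kappa$ for the second. Finally, we introduce the weights
\[
\omega(y)=1+\frac{1}{y+\eps},\qquad\omega_j=\omega(x_j),\qquad W(x)=\prod_{j=1}^d\omega_j^{\eta/(2d)}.
\]

\begin{thm}\label{thm:est}
Let $\lambda>0$ and $f\in C_c^\infty(D)$. There is a constant $C$ such that, for all $\eps\leq y_0/2$ and all $i$, the solution of $\lambda u-L_\eps u=f$ satisfies
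\[
|\nabla_i^\pm u|\leq C\omega_i^\kappa W,\qquad|\A_i^\eps u|\leq C\omega_i^{1-\eta}W.
\]
\end{thm}

\subsection{Technical lemmas}

We shall use repeatedly that $\omega$ is decreasing, that $\omega(y-\eps)\leq2\omega(y)$ for $y\geq\eps$, and that
\begin{equation}\label{eq:om}
\frac{1}{\omega(y)}-\eps\leq\frac{y}{1+y}\leq\frac{1}{\omega(y)}.
\end{equation}
Throughout this subsection we fix a direction $i$ and one of the pairs $(p,m)$ in \eqref{eq:pairs}, so that $1<p<2$. We write $\delta_z=\delta^i_z$ and $V=\omega_i^mW$. Thus $V\geq1$ is decreasing in each coordinate. The first lemma is where the strictly positive boundary drift enters.

\begin{lem}\label{lem:lyap}
We have $L_\eps V\leq\big(C-c\sum_j\omega_j\big)V$ on $D_\eps$.
\end{lem}

\begin{proof}
The function $V$ is a product of factors $g(x_j)$, where $g=\omega^s$ with $0<s<2$. It suffices to bound the $j$-th summand of $L_\eps$, applied to such a factor, by $(C-c\omega(y))g(y)$, where $y=x_j$.

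Let $y\geq\eps$. On $[y-\eps,\infty)$ we have $|g'|\leq Cg(y)/y$ and $|g''|\leq Cg(y)/y^2$. Hence
\[
|g(y+z)-g(y)-z\nabla^-g(y)|\leq Cg(y)\min\{z^2/y^2,z/y\},\qquad z\in\eps\N.
\]
By \eqref{eq:q}, the branching term is at most $Cy^{1-\alpha_j}g(y)\leq C\omega(y)^{\alpha_j-1}g(y)$. For $y=0$ it is absent.

If $y\leq y_0$, then $b_j\geq b_0$ and $\nabla^+g(y)\leq-c\,\omega(y)g(y)$. If $y>y_0$, then $\omega(y)\leq C$ and the drift term is at most $Cg(y)$. Since $\alpha_j-1<1$, the claim follows.
\end{proof}

For a bounded function $u$ on $D_\eps$ and $h=(h_1,h_2)\in(\eps\N_0)^2$, put
\[
F(x,h)=\delta_{h_1}\delta_{h_2}u(x),\qquad\Phi(x,h)=(h_1h_2)^{p/2}V(x).
\]
The next lemma is a discrete version of Marchaud's inequality.

\begin{lem}\label{lem:march}
Suppose that $|F|\leq M\Phi$. Then $|\nabla_i^\pm u|\leq C(M+\|u\|_\infty)V$. If $p>\alpha_i$, the same bound holds for $|\A_i^\eps u|$.
\end{lem}

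\begin{proof}
Iterating the identity $2\delta_z=\delta_{2z}-\delta_z^2$ gives
\begin{equation}\label{eq:march}
\delta_\eps=2^{-k}\delta_{2^k\eps}-\sum_{l<k}2^{-l-1}\delta^2_{2^l\eps}.
\end{equation}
Choose $k$ with $2^k\eps\in(1/2,1]$. Since $p>1$, we obtain the bound on $\nabla_i^+u$, and hence the bound on $\nabla_i^-u$.

For $t\in\eps\N$, apply $\delta_t$ to \eqref{eq:march} with $2^k\eps\in(t/2,t]$. As $V$ is decreasing, $|\delta_t\delta^2_{2^l\eps}u|\leq2M(2^l\eps)^pV$. It follows that $|\delta_t\delta_\eps u|\leq CM\eps t^{p-1}V$. Now
\[
\delta_zu(x)-z\nabla_i^-u(x)=\sum_{t\in\eps\N,\,t<z}\delta_t\delta_\eps u(x)+\frac{z}{\eps}\,\delta_\eps^2u(x-\eps e_i),
\]
so the left-hand side is bounded by $CMz^pV(x)$. For $z>1$ it is also bounded by $Cz(M+\|u\|_\infty)V(x)$, by the first part. Summation against $q_i$ completes the proof.
\end{proof}

We let $(x,h)$ move according to the generator
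\[
\G F(x,h)=L_\eps[F(\cdot,h)](x)+a_i(x)\sum_{k=1}^2h_k\A^\eps_{(k)}F(x,h),\qquad h\in(\eps\N)^2,
\]
where $\A^\eps_{(k)}$ is the operator $\A_i^\eps$ acting in the variable $h_k$. Thus $h_1$ and $h_2$ evolve as two additional families of type $i$.

\begin{lem}\label{lem:max}
There are constants $K,r_*,c>0$ with the following property. Suppose that $M>0$, that $|F|\leq M\Phi$ everywhere, and that $F=M\Phi$ at a point $(x,h)$ with $0<r:=h_1\leq h_2$. Then $h_2\leq Kr$. If $r\leq r_*$, then moreover
\[
\G F(x,h)\leq-cM\Lambda\Phi(x,h),\qquad\text{where }\ \Lambda=\frac{r^{-\alpha_i}}{\omega_i}+\sum_{j=1}^d\omega_j.
\]
\end{lem}

\begin{proof}
\emph{Step 1.} From $2\delta_r\delta_{h_2}=\delta_{2r}\delta_{h_2}-\delta_{h_2}\delta_r^2$ and the monotonicity of $V$ we get
\[
2(rh_2)^{p/2}\leq(2rh_2)^{p/2}+2r^p.
\]
Since $p<2$, this gives $h_2\leq Kr$.

\emph{Step 2.} The quantity $\G F(x,h)$ is a sum of increments of $F$ with nonnegative coefficients. Each increment is at most $M$ times the same increment of $\Phi$. We first rewrite the increments that come from branching jumps $x\to x+ze_i$ with $z\leq r$. The definition of $F$ gives the identity
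\[
F(x+ze_i,h)-F(x,h)=\big[F(x+ze_i,r-z,h_2)-F(x,h)\big]+\big[F(x,r+z,h_2)-F(x,h)\big].
\]
Using it before comparing with $\Phi$, we find
\begin{equation}\label{eq:touch}
\G F(x,h)\leq M\Big(\G\Phi(x,h)+x_ia_i(x)\sum_{z\leq r}q_i(z)R(z)\Big).
\end{equation}
Here, with $P(t)=(th_2)^{p/2}$,
\[
R(z)=V(x)\big[P(r+z)+P(r-z)-2P(r)\big]+\big[V(x)-V(x+ze_i)\big]\big[P(r)-P(r-z)\big].
\]

\emph{Step 3.} The function $\Phi$ is concave in each $h_k$, so $\A^\eps_{(k)}\Phi\leq0$. By Lemma \ref{lem:lyap}, $\G\Phi\leq(C-c\sum_j\omega_j)\Phi$. The three brackets in $R(z)$ are at most
\[
-c\,\frac{z^2}{r^2}P(r),\qquad C\,\frac{z}{x_i+\eps}V(x),\qquad\frac{z}{r}P(r),
\]
respectively, and the last two are nonnegative. Hence \eqref{eq:q} yields
\[
x_ia_i(x)\sum_{z\leq r}q_i(z)R(z)\leq\big(-c\,x_ia_i(x)r^{-\alpha_i}+Cr^{1-\alpha_i}\big)\Phi.
\]
By (G), \eqref{eq:om} and $\eps\leq r$, we have $x_ia_i(x)\geq c(\omega_i^{-1}-r)$. So \eqref{eq:touch} gives
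\[
\G F(x,h)\leq M\big(C+Cr^{1-\alpha_i}-c\Lambda\big)\Phi(x,h).
\]
Finally, $\Lambda\geq2r^{-\alpha_i/2}$ and $1-\alpha_i>-\alpha_i/2$. The positive terms are therefore absorbed when $r$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:est}}

For each direction $i$ and each pair in \eqref{eq:pairs}, let $M$ be the supremum of $|F|/\Phi$ over $D_\eps\times(\eps\N)^2$. Since $u$ vanishes at infinity and $\Phi\geq(h_1h_2)^{p/2}$, this supremum is finite and attained. Let $\M$ be the sum of $\|u\|_\infty$ and of these $2d$ numbers. Lemma \ref{lem:march} gives
\begin{equation}\label{eq:apriori}
|\nabla_j^\pm u|\leq C\M\omega_j^\kappa W,\qquad|\A_j^\eps u|\leq C\M\omega_j^{1-\eta}W,\qquad j=1,\dots,d.
\end{equation}
It remains to bound $\M$ independently of $\eps$.

Fix a direction $i$ and a pair $(p,m)$ with $M>0$. After changing the signs of $u$ and $f$ if necessary, we may assume that $F=M\Phi$ at a point $(x,h)$ with $r=h_1\leq h_2$. Let $r_0\leq\min\{r_*,(1+K)^{-1}\}$ be a constant to be chosen. If $r>r_0$, then
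\begin{equation}\label{eq:large}
M\leq4r_0^{-2}\|u\|_\infty.
\end{equation}

Suppose now that $r\leq r_0$. For $S\subset\{1,2\}$ put $x^S=x+\sum_{k\in S}h_ke_i$, so that $F(x,h)=\sum_S(-1)^{|S|}u(x^S)$. Let $L_\eps^x$ be obtained from $L_\eps$ by freezing the functions $a_j$ and $b_j$ at $x$, while keeping the linear factors in front of the $a_j$. The factor $x_i^S=x_i+\sum_{k\in S}h_k$ is additive, and therefore
\[
\G F(x,h)=\sum_S(-1)^{|S|}L_\eps^xu(x^S).
\]
The resolvent equation now gives
\begin{equation}\label{eq:res}
\lambda F(x,h)-\G F(x,h)=\sum_S(-1)^{|S|}\big(f(x^S)+(L_\eps-L_\eps^x)u(x^S)\big).
\end{equation}
We have $|x^S-x|\leq(1+K)r\leq1$. By (G) and \eqref{eq:om},
\[
|b_j^\pm(x^S)-b_j^\pm(x)|\leq Cr^\beta,\qquad x_j^S\,|a_j(x^S)-a_j(x)|\leq\frac{Cr^\gamma}{\omega(x_j^S)}.
\]
All weights are smaller at $x^S$ than at $x$. We bound the right-hand side of \eqref{eq:res} by \eqref{eq:apriori}, and the left-hand side from below by Lemma \ref{lem:max} and $F(x,h)>0$. After division by $W(x)$ this yields
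\begin{equation}\label{eq:main}
M\Lambda r^p\omega_i^m\leq C(1+\M)\Big(r^\gamma+r^\beta\sum_j\omega_j^\kappa\Big).
\end{equation}

For $s_1,s_2,s_3\geq0$ with sum one and for any $j$, we have
\[
\Lambda\geq(r^{-\alpha_i}/\omega_i)^{s_1}\,\omega_i^{s_2}\,\omega_j^{s_3}.
\]
If also $s_1-s_2\leq m$, then $\Lambda\omega_i^m\geq r^{-\alpha_is_1}\omega_j^{s_3}$. We use this twice:
\[
s_3=0,\quad s_1=\frac{1+m}{2},\qquad\text{and}\qquad s_3=\kappa,\quad s_1=\min\Big\{1-\kappa,\frac{1-\kappa+m}{2}\Big\}.
\]
By the strict inequalities \eqref{eq:exp}, there is $\eta'>0$ such that \eqref{eq:main} implies $M\leq Cr_0^{\eta'}(1+\M)$. Here $C$ does not depend on $r_0$. Combining this with \eqref{eq:large} and summing over all directions and pairs, we get
\[
\M\leq Cr_0^{-2}\|u\|_\infty+Cr_0^{\eta'}(1+\M).
\]
Since $\M<\infty$ and $\|u\|_\infty\leq\|f\|_\infty/\lambda$, a small choice of $r_0$ gives $\M\leq C$. \qed

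\section{Well-posedness of the martingale problem}\label{sec:uniq}

\subsection{Existence and stability of solutions}

The following facts are standard and do not require \eqref{eq:cond}.

\begin{lem}\label{lem:basic}
Let $(a,b)$ be bounded and admissible for some exponents.
\begin{enumerate}
\item[(i)] There is a solution for every initial law.
\item[(ii)] Under any solution, $X^i_t=X^i_0+\int_0^tb_i(X_s)\,\dd s+N^i_t$. Here $N^i$ is a purely discontinuous local martingale whose jump measure has compensator $X^i_sa_i(X_s)\,\dd s\,z^{-1-\alpha_i}\dd z$.
\item[(iii)] If $x^n\to x$, then any sequence of solutions starting from $x^n$ is tight. Each of its limit points is a solution starting from $x$.
\end{enumerate}
\end{lem}

\begin{proof}
All jumps are upward, so $L$ maps $C_c^\infty(D)$ to continuous functions with compact support. It satisfies the positive maximum principle, because $b_i\geq0$ on $\{x_i=0\}$. If $\varphi\in C_c^\infty(D)$ equals one near the origin, then $L[\varphi(\cdot/k)]\to0$ uniformly as $k\to\infty$. Thus (i) follows from \cite[Theorems 4.5.4 and 4.3.8]{EK}.

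Part (ii) is the identification of semimartingale characteristics in \cite[Theorem II.2.42]{JS}. It shows that $\sum_iX^i_t$ is dominated by a nonnegative local martingale plus $Ct$, which gives compact containment. Now (iii) follows from \cite[Theorems 3.9.1 and 3.9.4, Lemma 4.5.1]{EK}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniq}}

\emph{Step 1.} Assume (G), and fix $\lambda>0$ and $f\in C_c^\infty(D)$. We construct smooth functions $v$, bounded together with their derivatives, for which $\|\lambda v-Lv-f\|_\infty$ is arbitrarily small.

Let $\varrho$ be a smooth probability density supported in $[1,2]^d$. For $\eps\leq\tau\leq(2d)^{-1}$ put $\varrho_\tau=\tau^{-d}\varrho(\cdot/\tau)$. With $u$ as in Theorem \ref{thm:est}, define
\[
v(x)=\eps^d\sum_{w\in D_\eps}u(w)\varrho_\tau(w-x),\qquad x\in D.
\]
For fixed $\tau$, all derivatives of $v$ are bounded uniformly in $\eps$. For $x\in D_\eps$ we have $v(x)=\sum_w\eps^d\varrho_\tau(w)u(x+w)$, and the total mass of the coefficients tends to one as $\eps\to0$.

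Let $x\in D_\eps$ and $w\in D_\eps\cap[\tau,2\tau]^d$. Then $\omega(x_j+w_j)\leq2/\tau$ and $W(x+w)\leq C\tau^{-\eta/2}$. By (G) and \eqref{eq:om},
\[
|x_ja_j(x)-(x_j+w_j)a_j(x+w)|\leq C\tau+\frac{C\tau^\gamma}{\omega(x_j+w_j)}.
\]
Theorem \ref{thm:est} therefore gives
\[
\big|L_\eps[u(\cdot+w)](x)-L_\eps u(x+w)\big|\leq C\big(\tau^{\beta-\kappa}+\tau^\eta+\tau^\gamma\big)\tau^{-\eta/2}\leq C\tau^{\eta/2}.
\]
Averaging over $w$, we get $|\lambda v-L_\eps v-f|\leq C\tau^{\eta/2}+o(1)$ uniformly on $D_\eps$, as $\eps\to0$ with $\tau$ fixed.

Next we compare $L_\eps v$ with $Lv$. Replacing $\nabla_i^-v$ by $\partial_iv$ in $\A_i^\eps v$ costs at most $C\eps\|v\|_{C^2}\sum_zzq_i(z)$. What remains is a Riemann sum for $\A_iv$. Its integrand is bounded by $C\|v\|_{C^2}z^{1-\alpha_i}$, and the derivative of the integrand is bounded by $C\|v\|_{C^2}z^{-\alpha_i}$. Hence $|L_\eps v-Lv|\leq C\|v\|_{C^2}\,\eps^{2-\amax}$ on $D_\eps$. For fixed $\tau$, the function $\lambda v-Lv-f$ has a modulus of continuity that does not depend on $\eps$. We conclude that
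\[
\limsup_{\eps\to0}\|\lambda v-Lv-f\|_\infty\leq C\tau^{\eta/2}.
\]

\emph{Step 2.} Still under (G), let $X$ be any solution. The functions $b_i$ and $x_ia_i$ are bounded, so the martingale property extends to $v$ by truncation. Thus
\[
\E v(X_0)=\E\int_0^\infty e^{-\lambda t}(\lambda v-Lv)(X_t)\,\dd t.
\]
By Step 1, the initial law determines $\E\int_0^\infty e^{-\lambda t}f(X_t)\,\dd t$ for all $\lambda>0$ and $f\in C_c^\infty(D)$. By right-continuity it determines the law of each $X_t$. Uniqueness of the one-dimensional distributions for every initial law implies uniqueness of the solution \cite[Theorem 4.4.2 and Corollary 4.4.3]{EK}. Together with Lemma \ref{lem:basic}(i), this proves well-posedness under (G).

\emph{Step 3.} For general admissible coefficients and $R\in\N$, let $\pi_Rx=(x_i\wedge R)_{i\leq d}$. The coefficients
\[
b_i(\pi_Rx)\qquad\text{and}\qquad\frac{1+x_i\wedge R}{1+x_i}\,a_i(\pi_Rx)
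\]
satisfy (G) and agree with $b_i$ and $a_i$ on $[0,R]^d$. By Step 2 and \cite[Theorem 4.6.1]{EK}, the martingale problem for $L$ stopped at the exit time $T_R$ from $[0,R)^d$ is well posed. Lemma \ref{lem:basic}(ii), the growth condition and Gronwall's inequality give
\[
\E\Big[\sum_iX^i_{t\wedge T_R}\,\Big|\,X_0\Big]\leq C(1+|X_0|)e^{Ct},
\]
with $C$ independent of $R$. Hence $\PP(T_R\leq t)\to0$ as $R\to\infty$. By \cite[Theorem 4.6.3]{EK}, well-posedness of the stopped problems then implies well-posedness for $L$. \qed

\section{Examples of non-uniqueness}\label{sec:non}

\subsection{A criterion}

In both examples the coefficients are bounded and admissible, $\alpha_1=\alpha_2=\alpha$, and
\[
a_1=a_2=1,\qquad b_1=1+H,\qquad b_2=1-H,
\]
for a function $H$ with $|H|\leq1/2$. Fix a point $x^*$ with $x_1^*=x_2^*=0$ and an exponent $\nu\in(1,2/\alpha)$, and put $t_k=2^{-k}$. Let $\PP_n^+$ and $\PP_n^-$ be solutions starting from $x^*+6t_n^\nu e_1$ and $x^*+6t_n^\nu e_2$, respectively. The process $U=(X^1-X^2)/2$ satisfies
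\[
U_t=\pm3t_n^\nu+\int_0^tH(X_s)\,\dd s+N_t,\qquad N=(N^1-N^2)/2.
\]

For the martingales of Lemma \ref{lem:basic}(ii), any stopping time $T$ and any $y>0$,
\begin{equation}\label{eq:maxineq}
\PP\Big(\sup_{s\leq T}|N^i_s|\geq y\Big)\leq Cy^{-\alpha_i}\,\E\int_0^TX^i_sa_i(X_s)\,\dd s.
\end{equation}
To see this, apply Doob's inequality to the compensated jumps of size at most $y$, and a first moment bound to the others. Since $\E(X^1_s+X^2_s)\leq6t_n^\nu+2s$, it follows that
\begin{equation}\label{eq:N}
\PP_n^\pm\Big(\sup_{s\leq2t_k}|N_s|>t_k^\nu/4\Big)\leq Ct_k^{2-\alpha\nu},\qquad k\leq n.
\end{equation}

\begin{lem}\label{lem:crit}
Let $G$ be a bounded Borel function on $D$ with $(x_1-x_2)G(x)\geq0$. Suppose that there are $c,C,k_0$ such that, for all $k_0\leq k\leq n$ and with $t=t_k$, the following two statements hold with $\PP_n^\pm$-probability at least $1-Ct^c$.
\begin{enumerate}
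\item[(A)] $\big|\int_0^s(H-G)(X_r)\,\dd r\big|\leq t^\nu/4$ for all $s\leq2t$.
\item[(B)] If $|U|\geq t^\nu$ on $[t,2t]$, then $\int_t^{2t}|G(X_s)|\,\dd s\geq8t^\nu$.
\end{enumerate}
Then there are two different solutions starting from $x^*$.
\end{lem}

\begin{proof}
Write $U_s=U_0+\int_0^sG(X_r)\,\dd r+E_s$. Enlarge $k_0$ if necessary. By (A), (B) and \eqref{eq:N}, with $\PP_n^+$-probability at least $3/4$ we have both (B) and $\sup_{s\leq2t_k}|E_s|\leq t_k^\nu/2$ for all $k_0\leq k\leq n$. We argue on this event.

As long as $U$ is positive, $G(X)\geq0$. Hence $U$ stays positive on $[0,t_n]$, and $U_{t_n}\geq2t_n^\nu$. Suppose that $U_t\geq2t^\nu$ for some $t=t_k$ with $k\geq k_0$. Then $U_s\geq U_t+E_s-E_t\geq t^\nu$ for $s\in[t,2t]$, up to and including the first time at which $U\leq0$. So there is no such time, and $U\geq t^\nu$ on $[t,2t]$. By (B) and $\nu<2$, we get $U_{2t}\geq9t^\nu\geq2(2t)^\nu$.

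Put $T=t_{k_0}$. Induction shows that $\PP_n^+(U\geq T^\nu\text{ on }[T,2T])\geq3/4$ for all $n\geq k_0$. The same argument with the signs reversed gives $\PP_n^-(U\leq-T^\nu\text{ on }[T,2T])\geq3/4$.

By Lemma \ref{lem:basic}(iii), the two sequences have limit points $\PP^\pm$, which are solutions starting from $x^*$. Choose $s\in(T,2T)$ at which $X$ is almost surely continuous under both. The portmanteau theorem gives $\PP^+(U_s>0)\geq3/4$ and $\PP^-(U_s<0)\geq3/4$. Hence $\PP^+\neq\PP^-$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:non}(a)}

Since $\beta<1-\alpha/2$, we can choose $\nu$ with $1/(1-\beta)<\nu<2/\alpha$. Writing $u=(x_1-x_2)/2$, let
\[
H(x)=G(x)=\tfrac12\sgn(u)\,(|u|\wedge1)^\beta.
\]
Condition (A) is trivial. Condition (B) holds for small $t$, because $1+\nu\beta<\nu$. Lemma \ref{lem:crit} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:non}(b)}

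\emph{Step 1: the exponents.} Put
\[
\xi=1+\frac{4\gamma}{\alpha},\qquad\mu=1+\frac{\xi\beta}{\alpha'}.
\]
Condition \eqref{eq:noncond} says that $\mu<2(1-\gamma)/\alpha$. We can therefore choose $\nu$ with
\begin{equation}\label{eq:nu}
\frac{\mu}{1-\gamma}<\nu<\mu+\frac{2\gamma}{\alpha},
\end{equation}
and then $1<\nu<2/\alpha$. From \eqref{eq:noncond} and $\beta\geq1-\alpha/2$ we get $\gamma<\beta$ and
\[
(1-\beta)\xi\leq\frac{\alpha}{2}+2\gamma<1+\Big(1-\frac{\alpha}{2}\Big)\Big(1-\frac{\alpha}{\alpha'}\Big)<\alpha'.
\]
In other words,
\begin{equation}\label{eq:xi}
\xi/\alpha'<\mu<\nu.
\end{equation}

\emph{Step 2: the coefficients.} Let $\zeta(y)=\max\{(|y|-1)(2-|y|),0\}^3$, which is a $C^2$ function supported in $\{1\leq|y|\leq2\}$. For $j\geq2$ put $\rho_j=2^{-j}$ and $\ell_j=\rho_j^\xi$, and define
\[
H_j(y)=\ell_j^\beta\,\zeta(y/\rho_j)\cos(y/\ell_j),\qquad H=\sum_{j\geq2}H_j.
\]
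The $\beta$-H\"older norms of the $H_j$ are uniformly bounded, and their supports do not overlap. Hence $H$ is $\beta$-H\"older, and clearly $|H|\leq1/2$. We regard $H$ as a function on $D$ through $y=x_3-1$. With $u=(x_1-x_2)/2$, set
\[
Q=\tfrac12\sgn(uH)\min\{|u|^\gamma,|H|^{\gamma/\beta}\},\qquad a_3=\frac{1-Q}{\max\{x_3,1/2\}},\qquad b_3=\max\{1-2x_3,0\}.
\]
The map $(v,w)\mapsto\sgn(vw)\min\{|v|,|w|\}$ is Lipschitz, so $Q$ is $\gamma$-H\"older. Also $|Q|\leq1/2$. The coefficients are thus bounded and $(\beta,\gamma)$-admissible. We apply Lemma \ref{lem:crit} with $x^*=(0,0,1)$ and
\[
G=QH=\tfrac12\sgn(u)\,|H|\min\{|u|^\gamma,|H|^{\gamma/\beta}\}.
\]

Let $\sigma>0$ be a small constant, to be fixed in Steps 3 and 4. For small $t=t_k$ put
\[
Y=X^3-1,\qquad R=t^{1/\alpha'-\sigma}<\tfrac12,\qquad T=\inf\{s:|Y_s|>R\}.
\]
Up to time $T$ the process $Y$ has no drift, and its jumps have intensity $(1-Q)z^{-1-\alpha'}\dd z$. By \eqref{eq:maxineq},
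\begin{equation}\label{eq:T}
\PP_n^\pm(T\leq2t)\leq Ct^{\sigma\alpha'}.
\end{equation}

\emph{Step 3: verification of (A).} We have $\A_3e^{\mathrm{i}y/\ell}=c_0\ell^{-\alpha'}e^{\mathrm{i}y/\ell}$ for a complex constant $c_0\neq0$. Define the correctors
\[
\chi_j(y)=\ell_j^{\beta+\alpha'}\zeta(y/\rho_j)\operatorname{Re}\big(c_0^{-1}e^{\mathrm{i}y/\ell_j}\big).
\]
Then $|\chi_j|\leq C\ell_j^{\beta+\alpha'}$ and $|\chi_j'|\leq C\ell_j^{\beta+\alpha'-1}$. The product rule reads
\[
\A_3(gk)=g\A_3k+k\A_3g+\int_0^\infty\big(g(y+z)-g(y)\big)\big(k(y+z)-k(y)\big)\frac{\dd z}{z^{1+\alpha'}}.
\]
For $g=\zeta(\cdot/\rho_j)$ and $k=e^{\mathrm{i}y/\ell_j}$, the last two terms are bounded by $C\rho_j^{-\alpha'}$ and $C\ell_j^{1-\alpha'}/\rho_j$. Since $\ell_j\leq\rho_j$, we get
\[
|\A_3\chi_j-H_j|\leq C\ell_j^{\beta+1}/\rho_j.
\]
By It\^o's formula, for $s\leq T$,
\[
\int_0^s(1-Q(X_r))\,\A_3\chi_j(Y_r)\,\dd r=\chi_j(Y_s)-\chi_j(0)-K^j_s,
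\]
where $K^j$ is a martingale with $\E\sup_{s\leq T\wedge2t}|K^j_s|^2\leq Ct\ell_j^{2\beta+\alpha'}$.

On $[-R,R]$ only the terms with $\rho_j\leq R$ contribute to $H$. Moreover $H-G=(1-Q)H$. Summing the geometric series over these $j$ and writing $\ell=R^\xi$, we obtain
\[
\Big\|\sup_{s\leq T\wedge2t}\Big|\int_0^s(H-G)(X_r)\,\dd r\Big|\Big\|_{L^2}\leq C\ell^\beta\Big(\ell^{\alpha'}+t^{1/2}\ell^{\alpha'/2}+\frac{t\ell}{R}\Big).
\]
For $\sigma=0$, the smallest power of $t$ on the right is
\[
\frac{\xi\beta}{\alpha'}+\min\Big\{\xi,\frac{1+\xi}{2},1+\frac{\xi-1}{\alpha'}\Big\}=\mu+\frac{2\gamma}{\alpha}.
\]
By \eqref{eq:nu} it exceeds $\nu$, and this remains true for small $\sigma>0$. Chebyshev's inequality and \eqref{eq:T} now give (A) with the required probability.

\emph{Step 4: verification of (B).} Put
\[
\rho=t^{1/\alpha'+\sigma},\qquad\vartheta=t^{2\sigma},\qquad\Theta=\vartheta^4\rho^{\xi\beta},\qquad B=\{y\in[-R,R]:|H(y)|<\Theta\}.
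\]
Let $\rho\leq\rho_j\leq R$. Outside a subset of $\{\rho_j\leq|y|\leq2\rho_j\}$ of measure at most $C\vartheta\rho_j$, we have $\zeta(y/\rho_j)\geq\vartheta^3$ and $|\cos(y/\ell_j)|\geq\vartheta$, and thus $|H(y)|\geq\Theta$. Therefore
\[
|B|\leq C(\rho+\vartheta R)\leq Ct^{1/\alpha'+\sigma}.
\]

Change time by the inverse of $s\mapsto\int_0^s(1-Q(X_r))\,\dd r$, and continue $Y$ after $T$ by an independent stable process. The resulting process $Z$ has the deterministic characteristics of a spectrally positive $\alpha'$-stable process, and hence it is one \cite[Theorem II.4.15]{JS}. The density of $Z_s$ is bounded by $Cs^{-1/\alpha'}$. Since $1/2\leq1-Q\leq3/2$,
\[
\E\int_0^{T\wedge2t}\mathbf{1}_B(Y_s)\,\dd s\leq2\,\E\int_0^{3t}\mathbf{1}_B(Z_s)\,\dd s\leq C|B|\,t^{1-1/\alpha'}\leq Ct^{1+\sigma}.
\]
By Markov's inequality and \eqref{eq:T}, with probability at least $1-Ct^\sigma$ we have $|H(Y_s)|\geq\Theta$ on at least half of $[t,2t]$. On this event, the inequality $|U|\geq t^\nu$ on $[t,2t]$ implies
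\[
\int_t^{2t}|G(X_s)|\,\dd s\geq\frac{t}{4}\,\Theta\min\{t^{\nu\gamma},\Theta^{\gamma/\beta}\}.
\]
For $\sigma=0$, the power of $t$ on the right is $\mu+\gamma\max\{\nu,\xi/\alpha'\}$. By \eqref{eq:xi} it equals $\mu+\gamma\nu$, which is smaller than $\nu$ by \eqref{eq:nu}. This remains true for small $\sigma>0$. Hence the right-hand side exceeds $8t^\nu$ for all small $t$. This proves (B), and Lemma \ref{lem:crit} completes the proof. \qed

\end{document}
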